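# Homopolar Bonds Force Prepeak Scattering in Covalent Glass

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Whether chemical disorder causes medium range order in a covalent glass, or only accompanies it, has been judged from individual structural models. We derive inequalities that hold for every arrangement of the atoms. An exact sum rule shows that the cation–cation structure factor, averaged over a window fixed by the density, is at least a constant times the homopolar coordination number. In amorphous (*a*-) GeTe this window is centered at 0.99 Å⁻¹, at the prepeak. Electron counting then makes the average at least 0.579τ, where τ is the fraction of tetrahedral Ge. The underlying bound is attained to within 0.02 at every τ. Each Ge–Ge chain supplies an intensity that its surroundings cannot cancel. For dilute chains of any shape, we find the largest possible wavevector for the onset of scattering to within 2.3%. An explicit GeTe network shows that the total structure factor obeys no such universal law, so the law is a property of the cation sublattice.

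The prepeak in a diffraction pattern is the usual evidence of medium range order (MRO) in a covalent glass. It has been traced to voids around the coordination polyhedra [1] and to the interference of successive neighbor shells [2,3]. Its appearance in the concentration structure factor has been linked to structural defects [4]. These accounts interpret a structure that is already known. They do not tell us what scattering a given amount of chemical disorder makes unavoidable.

The phase change material GeTe is a natural test case. Its glass contains tetrahedral Ge and many Ge–Ge bonds, both absent from the crystal, and alloys of this family show a prepeak near 1 Å⁻¹ [5,6]. Liu *et al.* [7] proposed that the Ge–Ge bonds join the tetrahedra into homopolar bond chain-like polyhedral clusters (HBCPCs). In their models the prepeak survived when only these clusters were kept. They therefore attributed the MRO to the HBCPCs, and suggested that the same physics governs all glasses with severe chemical disorder. Other simulations have connected the homopolar bonds with the stability of the tetrahedra [8], with aging [9,10] and, recently, with gap states [11].

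The attribution leaves three questions open. Deleting the other atoms removes their interference with the clusters, and this interference might cancel the signal in the real sample. Agreement in particular models does not establish universality. Finally, no relation has been given between the number of homopolar bonds and the intensity.

Here we answer these questions for the intensity in the prepeak region. We show that homopolar bonds force it, we determine almost exactly how much they force, and we prove that it cannot be cancelled. The derivations use no interatomic potential, closure approximation or simulation.

Consider $N$ atoms of one species in a periodic cell of volume $V$. The cell may be arbitrarily large, so crystals and all supercell models of a glass are covered. Let $\rho=N/V$ and $r_s=(3/4\pi\rho)^{1/3}$. The partial structure factor is $S(\mathbf Q)=|\sum_j e^{i\mathbf Q\cdot\mathbf r_j}|^2/N$. Its spherical average $S(Q)\ge0$ is defined by

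$$\frac1V\sum_{\mathbf Q\ne0}g(|\mathbf Q|)S(\mathbf Q)=\frac1{2\pi^2}\int_0^\infty g(Q)S(Q)Q^2\,dQ$$

for every test function $g$. Our bounds are linear in $S$, so they survive thermal and ensemble averaging.

We take homopolar bonds to be no longer than $d$, and the ends of two consecutive bonds to be at most $2a$ apart, with $a\le d\le2a$. Numerical values refer to Ge in *a*-GeTe. We use the density of Ref. [7], $\rho=0.01685$ Å⁻³, so that $r_s=2.420$ Å. We also use the nominal tetrahedral geometry $d=2.5$ Å and $a=d\sqrt{2/3}=2.041$ Å. The numerical constants are evaluated in the supplementary materials.

We first count the homopolar bonds in a Ge–Sb–Te network. Suppose that the valence electrons form localized pairs. Each pair is a cation–cation bond, a cation lone pair, or one of the four pairs around a Te atom. The last class includes dative and three-center bonds to the cations [12]. Every Sb carries one lone pair, and so does every Ge except the $N_T$ tetrahedral ones [13]. With $B_{cc}$ cation–cation bonds and $B_{TT}$ Te–Te bonds, the number of pairs is

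$$2N_{\rm Ge}+\tfrac52N_{\rm Sb}+3N_{\rm Te}=B_{cc}+(N_{\rm Ge}-N_T+N_{\rm Sb})+(4N_{\rm Te}-B_{TT}).$$

On the GeTe–Sb₂Te₃ line, where $N_{\rm Te}=N_{\rm Ge}+\frac32N_{\rm Sb}$, this reduces to

$$B_{cc}-B_{TT}=N_T. \tag{1}$$

Equation (1) is the classical Mooser–Pearson rule [14] applied to the glass. As a check, the coordination numbers published for a model of *a*-Ge₂Sb₂Te₅ give $(B_{cc}-B_{TT})/N_{\rm Ge}=0.70-0.36=0.34$. The tetrahedral fraction found in that model from the bond angles is 0.33 [15].

For GeTe, let $n=2B_{cc}/N$ be the Ge–Ge coordination number and $\tau=N_T/N$. Equation (1) gives $n\ge2\tau$, whatever the neighbors of the individual tetrahedra.

It also controls the cluster size. Take the tetrahedral Ge together with the $N_P$ lone-pair Ge that have a homopolar bond. If their Ge–Ge bonds form no rings, the number of clusters is the number of atoms minus the number of bonds, namely $N_P-B_{TT}$. The mean cluster size is therefore $s\ge1+N_T/N_P$, and it is infinite when $N_P=0$. Here $s$ is measured in a large block, whose surface cuts a vanishing fraction of the bonds.

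To pass from bonds to diffraction, define

$$k(q)=\frac{3(\sin q-q\cos q)}{q^3},\qquad W(q)=\frac{2}{3\pi}\,\frac{q^2k(q)^2}{1-q^2/\zeta^2},$$

where $\zeta=4.4934$ is the first zero of $k$. The weight $W$ is nonnegative below $\zeta$ and nonpositive above it. Its total integral is 1, and its integral up to $\zeta$ is $P=1.161$. For any length $R$, we define the mean and the net intensity in the window $0<Q<\zeta/R$ by

$$\bar S_R=\frac1P\int_0^\zeta W(q)S(q/R)\,dq,\qquad \Delta_R=\int_0^\infty W(q)S(q/R)\,dq .$$

Both can be computed from a measured partial structure factor. Since $S\ge0$, we have $\bar S_R\ge\Delta_R/P$.

The real-space partner of $W$ is

$$F(x)=1-\frac{3\beta}{4}x+\frac{x^3}{16}+\frac{3\beta}{2\zeta^2}\,\frac{1-\cos\zeta x}{x}\quad(x\le2),\qquad \beta=1+\zeta^{-2},$$

with $F=0$ for $x\ge2$. We borrow this function from the linear programming bounds for sphere packing [16]. The supplementary materials show that it is nonnegative and nonincreasing, with $F(0)=1$, and that its Fourier transform is $\hat F(q)=2\pi^2W(q)/q^2$. In particular $\hat F(0)=4\pi/3$. Poisson summation gives

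$$\frac1N\sum_{i,j}F(r_{ij}/R)=\frac{R^3}{V}\sum_{\mathbf Q}\hat F(QR)S(\mathbf Q),$$

where $i$ runs over the cell and $j$ over all atoms. Separating the terms $j=i$ and $\mathbf Q=0$, we obtain the sum rule

$$\Delta_R=1-\Big(\frac R{r_s}\Big)^3+\frac1N\sum_{i\ne j}F(r_{ij}/R). \tag{2}$$

At $R=r_s$ the first two terms cancel, and we drop the subscript for this choice. Every remaining term is nonnegative. Keeping only the bonded pairs yields our main result,

$$\boxed{\;\Delta\ge n\,F(d/r_s),\qquad \bar S\ge \frac{n\,F(d/r_s)}{P}\;} \tag{3}$$

Equation (3) holds for any species in any solid, and it does not rely on electron counting. If the bond lengths are spread, $F(d/r_s)$ may be replaced by its average over the bonds. For GeTe, $F(d/r_s)=0.3364$, and Eq. (1) gives

$$\Delta\ge0.672\,\tau,\qquad \bar S\ge0.579\,\tau. \tag{4}$$

The window contains no adjustable parameter. It ends at $\zeta/r_s=1.86$ Å⁻¹, and its weight peaks at $2.39/r_s=0.99$ Å⁻¹, where the prepeak is observed. Less than 4% of the weight lies below 0.35 Å⁻¹. Unless the sample has strong small-angle scattering, the intensity must therefore appear at finite $Q$.

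Equation (4) is essentially optimal. The supplementary materials construct two bonded GeTe crystals at the density of the glass. The first is chemically ordered and has $\tau=0$ and $\Delta=0.010$. The second consists entirely of interpenetrating tetrahedra and has $\tau=1$ and $\Delta=0.689$. The sum in Eq. (2) has finite range, so stacks of thick slabs of the two crystals interpolate linearly between these values, the interfaces holding a vanishing fraction of the atoms. The least possible net intensity thus satisfies

$$0.672\,\tau\le\Delta_{\min}(\tau)\le0.010+0.680\,\tau\qquad(0\le\tau\le1). \tag{5}$$

The sum rule also gives a converse, because it accounts for all of $\Delta$. A nonbonded Ge pair at 4.0 Å counts 38 times less than a bond, and pairs beyond 4.84 Å do not count at all. If no two Ge atoms are closer than 3.6 Å, a packing argument in the supplementary materials gives $\Delta\le0.62$ for every arrangement. Every network with $\tau=1$ has $\Delta\ge0.67$. At this density, then, the net intensity separates fully chain-bonded networks from all such chemically ordered ones.

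We next ask what the joining of bonds into chains adds. Apply Eq. (2) to the cluster Ge atoms alone, with density $\rho_H$ and mean cluster size $s$. Two atoms connected by at most $l$ bonds are at most $r_l$ apart, where $r_l=la$ for even $l$ and $r_l=(l-1)a+d$ for odd $l$.

Number the atoms of a cluster so that each one after the first is bonded to an earlier one. The first $t$ atoms are then connected. For each $l<t$, at least $l$ of the earlier atoms lie within $l$ bonds of atom $t$, so its $l$-th nearest earlier atom lies within $r_l$. Because $F$ is nonincreasing, a cluster of $s_c$ atoms has a pair sum of at least $\sum_l(s_c-l)_+F(r_l/R)$, where $x_+=\max(x,0)$. Summing over the clusters gives

$$P\bar S_R\ge1+2\sum_{l\ge1}\Big(1-\frac ls\Big)_+F(r_l/R)-\frac{4\pi}3\rho_HR^3. \tag{6}$$

This holds for straight, coiled and branched clusters alike. Suppose, for example, that one third of the Ge atoms in *a*-GeTe belong to unending chains. At $R=3.2$ Å the right side is at least $1+2(0.6077+0.1345)-0.771$. The structure factor of these atoms must then average at least 1.47 over a window ending at 1.40 Å⁻¹, well above the uncorrelated level of 1.

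For $s=\infty$, we use $r_l\le(l-1)a+d$ and $F\le1$ to obtain

$$\sum_{l\ge1}F(r_l/R)\ge\frac1a\int_d^\infty F(r/R)\,dr\ge\frac{IR}{2a}-\frac da,\qquad I=2\int_0^2F\,dx=1.775.$$

With $R=y(\rho_Ha)^{-1/2}$, Eq. (6) becomes

$$P\bar S_R\ge\frac{Iy-4\pi y^3/3}{(\rho_Ha^3)^{1/2}}-\Big(\frac{2d}a-1\Big). \tag{7}$$

In the dilute limit $\rho_Ha^3\to0$, the right side diverges for every $0<y<(3I/4\pi)^{1/2}$. The chains must therefore scatter at some $Q\le\zeta/R$ for each such $y$.

Let $Q_c$ be the largest wavevector below which a system of unending chains can avoid scattering altogether. Parallel zigzag chains on a triangular lattice have their first reflection at $(8\pi^2\rho_Ha/\sqrt3)^{1/2}$. In the dilute limit, this example and Eq. (7) give

$$6.75\le\frac{Q_c}{(\rho_Ha)^{1/2}}\le6.91. \tag{8}$$

The unrounded constants differ by less than 2.3%. Unbonded atoms can postpone scattering to a wavevector of order $\rho_H^{1/3}$. Chains lower this scale to $(\rho_Ha)^{1/2}$, and so impose a length that can far exceed both the bond length and the mean atomic spacing.

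Equations (6)–(8), like the analysis of Ref. [7], concern the clusters in isolation. We now show that the other Ge atoms cannot cancel their signal. For a cutoff $K$, define

$$\tilde S_K=24\int_0^1t^2w(t)S(Kt)\,dt,\qquad w(t)=1-\tfrac32t+\tfrac12t^3,\qquad m=\frac{48\pi^2\rho}{K^3}.$$

This is a normalized average over $Q<K$ of the structure factor of *all* Ge atoms. Choose any disjoint clusters, and let $\lambda_{c\alpha}$ be the eigenvalues of the matrix $[k(Kr_{ij}/2)]$ for cluster $c$. Then

$$\boxed{\;N\tilde S_K\ge\sum_c\sum_\alpha(\lambda_{c\alpha}-m)_+^2\;} \tag{9}$$

Each term depends only on the shape of one cluster and on the mean density.

To derive Eq. (9), we restrict the density to band-limited waves, as in Landau's treatment of sampling [17]. Related test functions bound the holes in point patterns that do not scatter at small $Q$ [18]. Shift the reciprocal lattice by a vector $\boldsymbol\theta$, uniformly distributed over a reciprocal cell, and keep the points $\mathbf q$ with $|\mathbf q|<K/2$. Their mean number is $N/m$. Put

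$$A_{\mathbf qj}=(m/N)^{1/2}e^{-i\mathbf q\cdot\mathbf r_j},\qquad M=AA^\dagger,\qquad G=A^\dagger A.$$

The diagonal entries of $M$ equal $m$, and the others satisfy $|M_{\mathbf{qq}'}|^2=m^2S(\mathbf q-\mathbf q')/N$. The mean number of pairs with $\mathbf q-\mathbf q'=\mathbf Q$ is $(N/m)\,w(Q/K)$, because $w$ is the overlap fraction of two balls of diameter $K$. Hence

$$\big\langle{\rm tr}(M-m)^2\big\rangle_{\boldsymbol\theta}=m\sum_{0<|\mathbf Q|<K}w(Q/K)S(\mathbf Q)=N\tilde S_K .$$

Let $\Phi(\lambda)=(\lambda-m)_+^2$, which is convex and vanishes at zero. The matrices $M$ and $G$ have the same nonzero eigenvalues, so ${\rm tr}(M-m)^2\ge{\rm tr}\,\Phi(G)$. The eigenvectors $v_{c\alpha}$ of the cluster matrices, extended by zero, are orthonormal and independent of $\boldsymbol\theta$. Jensen's inequality, applied to the spectrum of $G$ and then to $\boldsymbol\theta$, gives

$$\big\langle{\rm tr}\,\Phi(G)\big\rangle_{\boldsymbol\theta}\ge\sum_{c,\alpha}\Phi\big(v_{c\alpha}^\dagger\langle G\rangle_{\boldsymbol\theta}\,v_{c\alpha}\big).$$

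Finally, $\langle G_{ij}\rangle_{\boldsymbol\theta}$ is the mean of $e^{i\mathbf q\cdot(\mathbf r_i-\mathbf r_j)}$ over the ball, which is $k(Kr_{ij}/2)$. The argument of $\Phi$ is therefore $\lambda_{c\alpha}$, and Eq. (9) follows.

For GeTe, take $K=1.75$ Å⁻¹, so that the weight peaks at 0.92 Å⁻¹ and $m=1.489$. The chemically ordered crystal has no reflection below this cutoff, so $\tilde S_K=0$. Consistently, a single Ge atom has $\lambda=1$ and contributes nothing to Eq. (9). In any conformation, a Ge–Ge dimer contributes at least 0.011, a three-atom chain 0.204, and a four-atom chain 0.38.

A longer unbranched chain can be cut into pieces of three and four atoms, except that a five-atom chain leaves one atom over. If a fraction $\tau_3$ of the Ge atoms lies in unbranched chains of three or more, it follows that

$$\tilde S_K\ge0.068\,\tau_3\qquad(K=1.75\ \text{Å}^{-1}). \tag{10}$$

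Four-atom chains still contribute at $K=1.50$ Å⁻¹. Thus any nonzero concentration of them forces scattering below 1.50 Å⁻¹, however the rest of the network relaxes at this density.

The Te atoms, by contrast, can hide the signal in the total structure factor. Below 1.53 Å⁻¹, our all-chain crystal has a single pair of reflections, at 0.918 Å⁻¹. Its amplitude per formula unit is

$$0.789\,f_{\rm Ge}-0.452\,f_{\rm Te}, \tag{11}$$

where $f$ denotes the scattering factors. This vanishes at $f_{\rm Te}/f_{\rm Ge}=1.75$. For the ratio of atomic numbers, 52/32, only 0.5% of the Ge intensity remains. The packing scheme of Ref. [7] alone therefore does not guarantee a prepeak in the total structure factor. Tests of the mechanism should use element-resolved data, such as anomalous x-ray scattering.

In summary, homopolar bonds are a sufficient cause of cation–cation scattering in the prepeak region of a covalent glass. The forced intensity is linear in their number, the bound is nearly exact for GeTe, and no rearrangement of the surroundings can remove it. These results concern averages over a window. They do not fix the line shape, or prove that the intensity forms a maximum separate from the principal peak. Only the conversion from bond numbers to tetrahedral fractions and cluster sizes assumes localized electron pairs. The diffraction inequalities themselves are geometric and apply to every composition.

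## Supplementary materials

*The function F.* Let $\chi$ be the indicator of the unit ball, and put

$$u(x)=\Big(\frac{\sin\zeta x}{\zeta x}-\cos\zeta\Big)\chi(x).$$

Since $\zeta$ is the first positive root of $\tan\zeta=\zeta$, the function $u$ is nonnegative and nonincreasing, and $u(1)=u'(1)=0$. Hence $(\nabla^2+\zeta^2)u=-\zeta^2\cos\zeta\;\chi$, with no surface term. Using $\hat\chi=(4\pi/3)k$, we find $\hat u=-\cos\zeta\;\hat\chi/(1-q^2/\zeta^2)$.

Define $F=\chi*u/\hat u(0)$. Then $F(0)=1$, $F$ vanishes beyond $x=2$, and

$$\hat F=\frac{4\pi}{3}\,\frac{k^2}{1-q^2/\zeta^2}.$$

This decays as $q^{-6}$, so the Poisson sum converges absolutely. The function $u$ is a positive superposition of indicators of concentric balls, and the overlap of two balls decreases with their separation. Therefore $F$ is nonnegative and nonincreasing.

For $x\le2$, the equation for $u$ gives

$$(\nabla^2+\zeta^2)F=\zeta^2\Big(1-\frac{3x}4+\frac{x^3}{16}\Big).$$

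Substitution shows that the formula in the main text solves this equation. It is the only bounded radial solution with $F(0)=1$.

*Constants.* Direct integration gives

$$I=2\Big[\frac94-\frac{3\beta}2+\frac{3\beta}{2\zeta^2}\,{\rm Cin}(2\zeta)\Big]=1.7750,$$

where ${\rm Cin}(z)=\int_0^z(1-\cos t)\,dt/t$ and ${\rm Cin}(2\zeta)=2.7163$.

At $q=0,\zeta/8,\dots,\zeta$, the function $3\pi W/2$ takes the values 0, 0.3008, 1.0409, 1.8259, 2.2500, 2.1099, 1.4894, 0.6796 and 0. Simpson's rule gives $P=1.1611$, against 1.1618 with half as many intervals. Since $F\ge0$, we have $W\le2q^2/3\pi$, which bounds the share of the window below 0.35 Å⁻¹ by 0.038. The values of $F$ at $R=r_s$ are:

| $r$ (Å) | 2.5 | 2.6 | 3.6 | 3.7 | 4.0 | 4.082 | 4.246 | 4.378 |
|---|---|---|---|---|---|---|---|---|
| $F(r/r_s)$ | 0.3364 | 0.2959 | 0.0389 | 0.0284 | 0.0088 | 0.0059 | 0.0023 | 0.00083 |

*The ordered crystal.* Take rocksalt GeTe with cube edge $(4/\rho)^{1/3}=6.192$ Å. Displace the Te sublattice along [111], so that every atom has three short bonds. The first reflection lies at 1.758 Å⁻¹. Within $2r_s$, each Ge has only its twelve Ge neighbors at 4.378 Å. Equation (2) gives $\Delta=0.010$.

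*The all-chain crystal.* Let the Ge–Te bond length be $d'=2.6$ Å, and set

- $x_1=d/(2\sqrt3)=0.722$ Å,
- $x_2=x_1+d'/\sqrt3=2.223$ Å,
- $b=2d'\sqrt{2/3}=4.246$ Å,
- $c=1/(\rho ab)=6.848$ Å.

The lattice vectors are $(0,b,0)$, $(0,0,2a)$ and $(c,b/2,0)$. Place Ge at $(x_1,0,0)$ and $(-x_1,0,a)$, and Te at $(x_2,b/2,0)$ and $(-x_2,b/2,a)$.

Each Ge has two Ge and two Te neighbors at ideal tetrahedral angles, and each Te bridges two Ge. The closest contact between layers is a Te–Te distance of 3.80 Å. Within $2r_s$, each Ge has two Ge neighbors at each of 2.5, 4.082 and 4.246 Å, so $\Delta=0.689$.

Reflections with $Q_z\ne0$ have $Q\ge\pi/a=1.539$ Å⁻¹, and those with $Q_y\ne0$ have $Q\ge1.549$ Å⁻¹. The others are multiples of $Q_0=2\pi/c=0.918$ Å⁻¹. The amplitude at $Q_0$ is $f_{\rm Ge}\cos Q_0x_1+f_{\rm Te}\cos Q_0x_2$, which is Eq. (11).

*The packing bound.* Suppose that all Ge–Ge distances are at least 3.6 Å. Balls of radius 1.8 Å about the Ge atoms then do not overlap. Draw a sphere of radius $\sigma=3.118$ Å about one atom. The ball of a neighbor at distance $r\le2r_s$ covers a fraction

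$$\gamma(r)=\frac{1.8^2-(r-\sigma)^2}{4\sigma r}$$

of this sphere, and these fractions sum to at most 1. Hence $\Delta\le\max_r F(r/r_s)/\gamma(r)$.

Both functions decrease. On the intervals with endpoints 3.6, 3.7, 4.0, 4.6 and 4.84 Å, their ratio is at most 0.0390/0.0628, 0.0284/0.0493, 0.0088/0.0181 and 0.0009/0.0045, respectively. With unrounded values the first ratio is 0.619, and the others are smaller. Thus $\Delta\le0.62$.

*Cluster eigenvalues.* The function $k$ decreases up to its global minimum at $q=5.763$. For the cutoffs used here, the matrix entries between first, second and third neighbors along a chain are therefore at least $k_l=k(Kr_l/2)$.

The matrices formed from these lower bounds have positive leading eigenvectors. Using them as trial vectors bounds the largest eigenvalue from below in every conformation. For chains of two, three and four atoms, the bounds are

$$\lambda_2=1+k_1,\qquad \lambda_3=1+\frac{k_2}2+\sqrt{\frac{k_2^2}4+2k_1^2},$$

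$$\lambda_4=1+\frac{k_1+k_3}2+\sqrt{\frac{(k_1-k_3)^2}4+(k_1+k_2)^2}.$$

At $K=1.75$ Å⁻¹, $(k_1,k_2,k_3)=(0.5964,\,0.1862,\,-0.0862)$ and $m=1.4895$. These give $\lambda_2=1.596$, $\lambda_3=1.9416$ and $\lambda_4=2.109$.

At $K=1.50$ Å⁻¹, $(k_1,k_2,k_3)=(0.6898,\,0.3273,\,-0.0517)$. These give $\lambda_4=2.40$, which exceeds $m=2.365$.

## References

[1] S. R. Elliott, Phys. Rev. Lett. **67**, 711 (1991).

[2] M. Micoulaut, arXiv:1810.07466 (2018).

[3] *New insights into the origin of the first sharp diffraction peak in amorphous silica from an analysis of chemical and radial ordering*, arXiv:2403.10632 (2024).

[4] C. Massobrio and A. Pasquarello, Phys. Rev. B **68**, 020201 (2003).

[5] S. Hosokawa *et al.*, J. Appl. Phys. **111**, 083517 (2012).

[6] J. R. Stellhorn *et al.*, Phys. Status Solidi B **253**, 1038 (2016).

[7] X. Q. Liu *et al.*, *Chemical-disorder-caused Medium Range Order in Covalent Glass*, arXiv:1703.04236 (2017).

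[8] V. L. Deringer *et al.*, Angew. Chem. Int. Ed. **53**, 10817 (2014).

[9] J. Y. Raty *et al.*, Nat. Commun. **6**, 7467 (2015).

[10] S. Gabardi *et al.*, Phys. Rev. B **92**, 054201 (2015).

[11] O. Abou El Kheir and M. Bernasconi, arXiv:2602.15446 (2026).

[12] T. H. Lee and S. R. Elliott, arXiv:1909.05281 (2019).

[13] A. V. Kolobov, P. Fons and J. Tominaga, Phys. Rev. B **87**, 155204 (2013).

[14] E. Mooser and W. B. Pearson, J. Electron. **1**, 629 (1956); W. B. Pearson, Acta Crystallogr. **17**, 1 (1964).

[15] S. Caravati, M. Bernasconi, T. D. Kühne, M. Krack and M. Parrinello, Appl. Phys. Lett. **91**, 171906 (2007), Table I.

[16] H. Cohn and N. Elkies, Ann. Math. **157**, 689 (2003), Sec. 6, where this function reproduces Levenshtein's bound.

[17] H. J. Landau, Acta Math. **117**, 37 (1967).

[18] S. Ghosh and J. L. Lebowitz, arXiv:1707.04328 (2017).
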